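\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\ob}[1]{\overline{#1}}
\newcommand{\lk}[1]{\xrightarrow{#1}}
\let\eps=\epsilon
\let\la=\lambda
\let\ze=\zeta

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
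\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The Trinh--Xue conjecture in exceptional type]{The Trinh--Xue conjecture\\ for groups of exceptional type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Trinh and Xue matches the blocks of the two cyclotomic Hecke
algebras attached to a $d$- and an $e$-Harish-Chandra series of a finite
reductive group. Chlouveraki and Malle proved it in exceptional type, apart from
the principal $3$-, $4$- and $6$-series of $E_8$. We settle these cases. The
required blocks of the Hecke algebras of $G_{31}$ and $G_{32}$ are obtained from
the ordinary characters of the two groups.
\end{abstract}

\maketitle

\section{Introduction}

For every $d\ge1$ the unipotent characters of a finite reductive group fall into
$d$-Harish-Chandra series \cite{BMM}, and each series is parametrised by the
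characters of a cyclotomic Hecke algebra \cite{BM93}. Trinh and Xue \cite{TX}
predicted a reciprocity between these algebras. The intersection of a $d$-series
with an $e$-series should be a union of blocks of the first algebra at a
primitive $e$th root of unity, and also of the second algebra at a primitive
$d$th root of unity, and the two block partitions should coincide
(Conjecture~\ref{conj:TX} below). For general linear groups this is a form of
level-rank duality.

Trinh and Xue proved their conjecture for general linear and unitary groups with
$d,e$ coprime. Chlouveraki and Malle \cite{CM} proved it for the groups of
exceptional type, with one gap: the principal $d$-series of $E_8$ for
$d\in\{3,4,6\}$. The algebras $\cH_d$ of these series belong to the complex
reflection groups $G_{32}$ and $G_{31}$, and their representations were too
large or not available. The methods of \cite{CM} could then separate characters
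but not join them. They gave \emph{approximate blocks}, which agree with the
conjecture but might split further. We show that they do not split, and so obtain
our main result:

\begin{thm}   \label{thm:main}
 Conjecture~\ref{conj:TX} holds for type $E_8$ and all $d,e$. Hence it holds for
 all finite reductive groups of exceptional type.
\end{thm}

The bulk of the work lies in the next statement. The \emph{defect} of a character
at a root of unity $\xi$ is the order of vanishing of its Schur element at $\xi$.
Two characters lie in the same \emph{coarse block} if the centre of the braid
group acts on their specialisations by the same scalars.

\begin{thm}   \label{thm:blocks}
 Let $d\in\{3,4,6\}$ and let $\xi$ be a root of unity. In each coarse block of
 $\cH_d(\xi)$ the characters of a given defect $\delta\ge2$, if there are any,
 form a single block. The only possible exception is one coarse block when
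 $d\in\{3,6\}$ and $\xi^2=-1$, where they form at most two blocks.
\end{thm}

The proof combines two tools. The first links two characters when a certain
scalar product of characters of the reflection group is non-zero. The second
shows that a block of large defect cannot be small, so that few links are needed.
Theorem~\ref{thm:blocks} is independent of the computations in \cite{CM}, and its
case analysis can be checked by hand from the data printed here.
Theorem~\ref{thm:main} does use those computations, in the form stated in
Theorem~\ref{thm:CM}. We do not consider classical groups, nor the derived
equivalences that are also predicted in \cite{TX}.

Section~\ref{sec:tools} recalls the conjecture and develops the two tools. In
Section~\ref{sec:E8} we apply them to $G_{31}$ and $G_{32}$ and deduce both
theorems.

\section{Blocks of cyclotomic Hecke algebras}   \label{sec:tools}

\subsection{The conjecture}
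Let $\bG$ be a simple algebraic group with a Frobenius endomorphism, and put
$\ze_n=\exp(2\pi i/n)$. A unipotent $d$-cuspidal pair $(\bL,\la)$ of $\bG$ has a
relative Weyl group $W(\bL,\la)$ and a cyclotomic Hecke algebra
$\cH_{\bL,\la}(x)$. This algebra has a canonical symmetrising form
$\tau=\sum_\chi\chi/S_\chi$; its existence for all complex reflection groups is
proved in \cite{CCPP}. By \cite[Thm~3.2]{BMM} and \cite[Prop.~7.1]{Ma00} there is
a bijection $\Psi_{\bL,\la}$ from $\Irr(\cH_{\bL,\la}(x))$ onto the
$d$-Harish-Chandra series above $(\bL,\la)$ with
$$\Deg(\Psi_{\bL,\la}(\chi))=\pm\Deg(\la)\,|\bG:\bL|_{x'}/S_\chi.\eqno{(*)}$$
A choice of such bijections for all $d$ and all $(\bL,\la)$ is a \emph{complete
HC-parametrisation}. We use the formulation of the conjecture given in \cite{CM}.

\begin{conj}[Trinh--Xue]   \label{conj:TX}
 For some complete HC-parametrisation the following holds. If $(\bL,\la)$ is
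 $d$-cuspidal and $(\bM,\mu)$ is $e$-cuspidal, then the intersection of the two
 series is a disjoint union of sets $B_i$ for which $\Psi_{\bL,\la}^{-1}(B_i)$ is
 a block of $\cH_{\bL,\la}(\ze_e)$ and $\Psi_{\bM,\mu}^{-1}(B_i)$ is a block of
 $\cH_{\bM,\mu}(\ze_d)$.
\end{conj}

Write $\cH_d$ for the algebra of the principal $d$-series of $E_8$. We spell out
what we take from \cite[Thm~1.1, \S2.6 and \S3.6]{CM}.

\begin{thm}[Chlouveraki--Malle]   \label{thm:CM}
 Conjecture~\ref{conj:TX} holds for all exceptional types other than $E_8$. For
 $d\in\{3,4,6\}$ and each $e$ there is a partition of $\Irr(\cH_d)$ into
 approximate blocks such that:
 \begin{enumerate}
  \item[\rm(a)] every approximate block is a union of blocks of $\cH_d(\ze_e)$
   and lies in a coarse block;
  \item[\rm(b)] Conjecture~\ref{conj:TX} holds for $E_8$ if, for these three
   algebras, blocks are replaced by approximate blocks.
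 \end{enumerate}
\end{thm}

Part (a) records how the approximate blocks were found: by tests that only
separate characters, one of which is the action of the centre of the braid group.
Part (b) is their agreement with the conjecture.

\subsection{The algebras $\cH_3$ and $\cH_4$}   \label{subsec:not}
As $\cH_6(x)=\cH_3(-x)$, we assume $d\in\{3,4\}$ until
Section~\ref{subsec:end} and write $\cH=\cH_d$. The relative Weyl group $W$ acts
on $V=\CC^4$; we also write $V$ for the character. Its distinguished reflections
form one class, of order $m$ say, and its centre has order $o$. By
\cite[Tab.~8.1]{BM93} we have
$$\begin{array}{c|cccl}
 d& W& m& o& \text{parameters }u_0,\ldots,u_{m-1}\\ \hline
 3& G_{32}& 3& 6& 1,\ x,\ x^2\\
 4& G_{31}& 2& 4& 1,\ x^2
\end{array}$$
For $\chi\in\Irr(W)$ let $m_j(\chi)$ be the multiplicity of the eigenvalue
$\ze_m^j$ of a reflection of determinant $\ze_m$. Define $z(\chi)\in\ZZ/o\ZZ$ by
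letting the scalar $\ze_o\in W$ act as $\ze_o^{z(\chi)}$, and put
$$t(\chi)=\frac{120}{o}\cdot\frac{m_0(\chi)-m_{m-1}(\chi)}{\chi(1)}.$$

We write the root of unity at which we specialise as
$\xi=\ze_d\exp(2\pi i\nu/o)$ with $\nu\in\QQ$, and denote its order by $e$. The
characters of $\cH$ are labelled by $\Irr(W)$ through analytic continuation from
$\nu=0$. The generator $\bbe$ of the centre of the braid group has length
$120/o$. Taking determinants, we see that it acts on $\chi$ by a constant times
$x^{120/o-t(\chi)}$, and at $x=\xi$ by
$$\exp\big(2\pi i(z(\chi)+h(\chi))/o\big),\qquad\text{where }
  h(\chi)=\nu\,(120/o-t(\chi)).$$
So the coarse block of $\chi$ is given by its \emph{index}
$z(\chi)-\nu t(\chi)\in\QQ/o\ZZ$. If $a$ and $A$ are the valuation and the degree
of the degree polynomial attached to $\chi$ by $(*)$, then by \cite[\S6]{BMM99}
\begin{equation}   \label{eq:aA}
 a+A=120+o\,t(\chi).
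\end{equation}

\subsection{Linking characters}
For $n\in\ZZ$ let $p_n$ be the virtual character $w\mapsto V(w^n)$ of $W$. The
next proof is a computation of Jantzen type; such sum formulas were used by Lyle
and Mathas \cite{LM} to find the blocks of Ariki--Koike algebras. It rests on a
homotopy formula of Dunkl and Opdam \cite{DO}, see also \cite{CDM}.

\begin{prop}   \label{prop:link}
 Let $\chi,\psi\in\Irr(W)$ be such that $n=\nu\,(t(\psi)-t(\chi))$ is a non-zero
 integer and $\langle\chi p_n,\psi\rangle\ne0$. Then $\chi$ and $\psi$ lie in the
 same block of $\cH(\xi)$.
\end{prop}

\begin{proof}
The hypothesis is symmetric in $\chi,\psi$, so we may assume that
$k:=-n=h(\psi)-h(\chi)$ is positive. Let $R=\CC[[\eps]]$. Choose a class function
$c$ on the reflections such that $\Omega=-\sum_sc_ss$ acts on each
$\theta\in\Irr(W)$ by $(1+\eps)h(\theta)$, up to a common additive constant.
Consider the rational Cherednik algebra over $R$ with relations
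$$[y,f]=f(y)-\sum_sc_s\,(f-s(f))(y)\,s\qquad(y\in V,\ f\in V^*).$$
At $\eps=0$ the Knizhnik--Zamolodchikov functor sends the standard module of
$\theta$ to an $\cH(\xi)$-module affording the specialisation of $\theta$, and it
identifies the blocks of category $\cO$ with those of $\cH(\xi)$
\cite[\S5]{GGOR}.

Let $\Delta$ and $\nabla$ be the standard and costandard modules of $\chi$ over
$R$, graded with $\chi$ in degree~$0$. The Euler element is
$E=\sum_af_ay_a+\Omega$, for dual bases $(y_a)$ and $(f_a)$. No two of the numbers
$(1+\eps)h(\theta)$ differ by a non-zero integer. So the natural map
$\Delta\to\nabla$ is injective, and each graded piece of $Q=\nabla/\Delta$ has
finite length.

For a graded module $M$ put $K^i(M)=\Hom_W(\psi,M_{k-i}\otimes\Lambda^iV^*)$.
There are two differentials,
$$D=\sum_ay_a\otimes(f_a\wedge\cdot)\colon K^i\to K^{i+1},\qquad
  \partial=\sum_af_a\otimes\iota_{y_a}\colon K^i\to K^{i-1}.$$
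Now $\Delta$ is free over $S(V^*)$, $\nabla$ is cofree over $S(V)$ and $k>0$. Hence
the Koszul complexes $(K(\Delta),\partial)$ and $(K(\nabla),D)$ are exact. On
$K^i(\Delta)$ the defining relations give
$$\begin{aligned}
 D\partial+\partial D&=\sum_af_ay_a\otimes1+i-\sum_sc_s\,s\otimes(1-s)
   =E\otimes1+i+\sum_sc_s\,s\otimes s\\
  &=k+(1+\eps)(h(\chi)-h(\psi))=-\eps k.
\end{aligned}$$
Let $Z^i$ be the kernel of $\partial$ on $K^i(\Delta)$. Then
$\partial D=-\eps k$ on $Z^i$. So the $C^i=Z^i\oplus DZ^{i-1}$ form an exact
subcomplex for $D$, and $\partial$ induces
$K^i(\Delta)/C^i\cong Z^{i-1}/\eps Z^{i-1}$. As $K(\nabla)/C$ is exact and
$\rk K^i(\Delta)=\rk Z^i+\rk Z^{i-1}$, we obtain
$$\sum_i(-1)^i\len K^i(Q)=\sum_i(-1)^i\rk Z^i=\sum_i(-1)^{i+1}i\rk K^i(\Delta)
  =\langle\chi p_n,\psi\rangle.$$
The last step is Newton's identity
$p_{-k}=\sum_i(-1)^{i+1}i\,S^{k-i}V^*\cdot\Lambda^iV^*$.

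The layers $\eps^jQ/\eps^{j+1}Q$ are quotients of $\nabla/\eps\nabla$, so they
lie in the block of $\chi$. For $M$ in this block, $\sum_i(-1)^i\dim K^i(M)$ is
the coefficient of the standard module of $\psi$ in the class of $M$, as one
checks on standard modules. It is non-zero for some layer, so $\psi$ belongs to
the block.
\end{proof}

\subsection{The size of a block}
We first need an instance of the defect conjecture of \cite{CJ}. It also follows
from Theorem~\ref{thm:CM}, but a direct argument is short. It uses the Galois
action on braid groups, for which see \cite{Mar}.

\begin{lem}   \label{lem:defect}
 All characters in a block of $\cH(\xi)$ have the same defect.
\end{lem}

\begin{proof}
Let $\ell>5$ be a prime and let $\Lambda$ be the ring of power series in $y-1$
over the integers of a large finite extension of $\QQ_\ell$. Put $x=\xi y$. The
algebra $\cH_\Lambda$ is profinite, so the profinite completion of the braid group
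maps to its group of units. This completion is the geometric fundamental group of
a variety over a number field. An element $\sigma$ of the absolute Galois group
acts on it, sending a braid reflection $T$ to a conjugate of $T^\kappa$, where
$\kappa\in\hat\ZZ^\times$ is the cyclotomic character. Choose $\sigma$ with
$\xi^\kappa=\xi$ and with $\kappa_\ell\in\ZZ_\ell^\times$ of infinite order. Let
it act on $\Lambda$ by $y\mapsto y^\kappa$, fixing the coefficients. Then
$\sigma(u_j)=u_j^\kappa$, and $\prod_j(T^\kappa-u_j^\kappa)=0$ in $\cH_\Lambda$.
So $\sigma$ induces a semilinear automorphism of $\cH_\Lambda$. After passing to
a power, it fixes every irreducible character.

The form $\sigma^{-1}\tau\sigma$ is a trace, hence equals $\tau(b\,\cdot)$ for a
central element $b$. This element acts on $\chi$ by $S_\chi/\sigma^{-1}(S_\chi)$,
whose value at $y=1$ is $\kappa_\ell^\delta$ if $\chi$ has defect $\delta$. That
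value depends only on the block.
\end{proof}

The next lemma extends the linear relation between Schur elements used in
\cite[Lemma~6]{CMi} and \cite[\S2.6]{CM}.

\begin{lem}   \label{lem:size}
 Let $B$ be a block of $\cH(\xi)$ of defect $\delta>0$, and suppose that $t$
 takes exactly $v$ values on $B$.
 \begin{enumerate}
  \item[\rm(a)] We have $v\ge\delta+1$. If $|B|=\delta+1$, then one of the
   character degrees in $B$ divides all the others.
  \item[\rm(b)] Let $l\ge1$, suppose that all characters of parabolic subalgebras
   of rank at most $l$ have defect at most $\delta'<\delta$, and put
   $r=\delta-\delta'+l$. If $v\le r$, then each value of $t$ is taken at least
   twice on $B$. If $v<r$, then for each value the vectors $(m_j(\chi))_j$ of the
   characters taking it are linearly dependent.
 \end{enumerate}
\end{lem}

\begin{proof}
Work over $R=\CC[[\eps]]$ with $x=\xi\exp(\eps)$. For $\chi\in B$ let
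$a_\chi\ne0$ be the value of $\eps^\delta/S_\chi$ at $\eps=0$. A scalar multiple
of $\bbe$ is unipotent in the block modulo $\eps$. Its logarithm gives a central
element of the block that acts on $\chi$ by $\eps t(\chi)$. So for a polynomial
$g$ of degree $j$ there is a central element $b_g\in\cH_R$ acting by
$\eps^jg(t(\chi))$ on $\chi\in B$, and by $0$ on all other characters.

(a) The form $\tau(b_g\,\cdot)$ has values in $R$. So for $j<\delta$ the sum
$\sum_Ba_\chi g(t(\chi))\chi$ vanishes on $\cH(\xi)$. The characters in $B$ with
maximal $h$ have simple standard modules. They therefore specialise to distinct
irreducible characters \cite[\S5]{GGOR}, and they are the characters with one
extreme value of $t$. If $v\le\delta$ we could choose $g$ to vanish at all other
values, which contradicts their linear independence. If $|B|=\delta+1$, let $g$
vanish at all values but this extreme one and one more. We see that every
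character of $B$ specialises to a multiple of the same irreducible character.

(b) A parabolic subalgebra of rank at most $l$ is symmetric. So when an
$R$-valued trace on it is written in terms of irreducible characters, the
coefficients have poles of order at most $\delta'$. Apply this to
$\tau(b_g\,\cdot)$ with $j<\delta-\delta'$. It follows that the class function
$\sum_Ba_\chi g(t(\chi))\chi$ on $W$ vanishes on all parabolic subgroups of rank
at most $l$, and hence on all products of at most $l$ reflections. Each
$m_i(\chi)/\chi(1)$ is the scalar by which a central linear combination of $1$ and
reflections acts. Therefore
$$\sum_{\chi\in B}a_\chi\,\chi(1)\,g(t(\chi))\,f(\chi)=0$$
for every polynomial $f$ of degree at most $l$ in the $m_i(\chi)/\chi(1)$. The
products $g(t)f$ span a space containing all polynomials in $t$ of degree less
than $r$, and those of degree less than $r-1$ multiplied by any
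$m_i(\chi)/\chi(1)$. Now take the polynomial of degree $v-1$ that vanishes at all
values of $t$ but one.
\end{proof}

\begin{rem}   \label{rem:use}
By $(*)$, defects $\delta\ge2$ occur only for $e\in\{1,2,3,4,5,6,8,10,12\}$ with
$e\ne d$. We shall use the following facts about them.

(a) Again by $(*)$, the defects in a parabolic subalgebra are bounded by the
multiplicity of $\Phi_e$ in the order of the corresponding $d$-split Levi
subgroup. These subgroups have the following types:
$$\begin{array}{c|lll}
 d& \text{rank }1& \text{rank }2& \text{rank }3\\ \hline
 3& A_2& {}^3\!D_4,\ A_2^2& E_6,\ {}^3\!D_4A_2\\
 4& A_1(q^2)& D_4,\ {}^2\!A_2(q^2),\ A_1(q^2)^2&
   {}^2\!D_6,\ {}^2\!A_3(q^2),\ {}^2\!A_2(q^2)A_1(q^2)
\end{array}$$
So for $e\ge3$ we can always take $(l,\delta')=(1,0)$. We can take $(2,0)$ if
$(d,e)=(3,4)$, and $(3,1)$ if $e\ge3$ and $(d,e)\ne(3,4),(3,6)$. Thus, if $e\ge3$
and $(d,e)\ne(3,6)$, then $r\ge4$ for every block of defect at least~$2$, and on
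such a block
$$t\text{ takes at least five values, or three or four values each at least twice.}
  \eqno{(\dagger)}$$

(b) For $e\in\{5,8,10,12\}$ a character of defect $2$ lies in the principal
$e$-series, so its degree polynomial $P$ has a non-zero integer value at $\xi$.
Moreover $P(x)=x^{a+A}P(x^{-1})$, since $\Phi_1$ occurs to an odd power only in
the Harish-Chandra series of type $E_7$, where the degrees are divisible by
$\Phi_3\Phi_4$. Hence $e$ divides $a+A$. For the values of $\nu$ chosen below
this means, by \eqref{eq:aA}, that the index is an integer.

(c) By \eqref{eq:aA} the characters with $t=\pm120/o$ correspond to the trivial
and the Steinberg character. They have defect $8$ for $e\le2$ and defect $4$ for
$e\in\{3,4,6\}$. For $d=3$ the characters with $t=\pm15$ correspond to
$\phi_{8,1}$ and $\phi_{8,91}$. Their degrees are prime to $\Phi_6$
\cite[13.9]{Ca}, so they have defect $4$ for $e=6$.
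\end{rem}

\section{Blocks in type $E_8$}   \label{sec:E8}

Since $\cH$ is defined over $\ZZ[x^{\pm1}]$, it is enough to treat one $\xi$ of
each order. In Sections~\ref{subsec:G31} and~\ref{subsec:G32}, ``block'' means
block of defect at least~$2$. Such a block has at least three characters, so we
ignore coarse blocks with at most five.

We write $\chi\lk{n}\psi$ for an application of Proposition~\ref{prop:link}, and
$\chi\to\psi$ if $n=1$. A list on either side of an arrow means that each of its
members is linked. In most coarse blocks we exhibit a linked set $S$ and call its
complement \emph{the rest}. Any block either contains $S$ or lies in the rest.

Two symmetries shorten the lists. The \emph{mirror} map
$\chi\mapsto\chi^*=\ob\chi\det^{-1}$ changes the sign of $t$, permutes the coarse
blocks, and preserves links because
$\langle\chi p_n,\psi\rangle=\langle\psi^*p_n,\chi^*\rangle$. So we treat one
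coarse block from each mirror pair. A linked set that meets its mirror image is
always understood to include that image. Secondly, for $\xi=1$ all parameters
become equal. Permuting the parameters of the generic Hecke algebra then shows:
$$\parbox{0.85\textwidth}{if $\xi=1$, every permutation of the vector
 $(m_j(\chi))_j$ belongs to a character with the same specialisation as $\chi$.}
 \eqno{(\ddagger)}$$

\subsection{The group $G_{31}$}   \label{subsec:G31}
Here $W$ has a normal subgroup $N=C_4\circ2^{1+4}$, irreducible on $V$, with
$W/N\cong\fS_6$. We choose the isomorphism so that reflections map to
transpositions. The orbits of $W$ on the linear characters of $N$ occur in $1$,
$V\ob V-1$, $S^2V$ and $\Lambda^2V$. Their stabilisers in $\fS_6$ are $\fS_6$,
$\fS_2\wr\fS_3$, $\fS_3\wr\fS_2$ and $\mathrm{PGL}_2(5)$. Clifford theory now
gives the $59$ irreducible characters.

For a partition $\la$ of $6$ let $A_\la=[\la]$ be the inflated character, and put
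$V_\la=V[\la]$ and $\ob V_\la=\ob V[\la]$. Characters over the second and third
orbit are called $X_i$ and $Y_i$, with $Y_1=S^2V$. Table~\ref{tab:G31} lists all
characters with $t>0$. Those with $t=0$ are $A_{321},V_{321},\ob V_{321}$ and ten
characters with $z=2$, among them $Y_3=Y_3^*$ of degree $20$.

\begin{table}[htb]
\caption{The characters of $G_{31}$ with $t>0$}   \label{tab:G31}
$\begin{array}{c|l}
 z& \text{characters, followed by the value of }t\\ \hline
 0& A_6\ (30),\ \ A_{51}\ (18),\ \ A_{42}\ (10),\ \ A_{411},A_{33},X_1,X_2,X_3\ (6),\ \ X_4,X_5\ (2)\\
 1& V_6\ (15),\ \ V_{51}\ (9),\ \ V_{42}\ (5),\ \ V_{411},V_{33}\ (3)\\
 2& Y_1,\ob Y_1\ (12),\ \ Y_2\ (6)\\
 3& \ob V_6\ (15),\ \ \ob V_{51}\ (9),\ \ \ob V_{42}\ (5),\ \ \ob V_{411},\ob V_{33}\ (3)
\end{array}$
\end{table}

The $X_i$, $Y_2$ and $Y_3$ are real. Induction from the stabilisers to $\fS_6$
gives
$$\begin{array}{ll}
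 X_1V=V([6]+[42]+[222]),& Y_1V=\ob V([51]+[33]),\\
 X_2V=V([51]+[42]+[321]),& \ob Y_1V=\ob V([6]+[42]),\\
 X_3V=V([411]+[33]),& Y_2V=\ob V([51]+[42]+[411]+[321]),\\
 X_4V=V([42]+[411]+[321]+[3111]),& Y_3V=\ob V([411]+[3111]),\\
 \multicolumn{2}{l}{X_5V=V([51]+[411]+[33]+[321]+[2211]).}
\end{array}$$
The quartic invariants of $N$ afford $[51]$, so $S^3V=\ob V[51]$. Also
$\Lambda^3V=\ob V[1^6]$ and $\Lambda^2V\cdot\ob V=V([6]+[222])$. Expanding $p_n$
in Schur functors, we find that the $N$-fixed part of $p_4$ is $[51]-[1^6]$ and
that
$$p_2V=\ob V([51]-[1^6]),\qquad p_2\ob V=V([42]-[222]),\qquad p_3=\ob V\varphi,$$
where $\varphi=[51]-[33]+[1^6]$. In $\fS_6$ we have
$$\begin{aligned}
 {}[51]\varphi&=[6]+[51]+[411]-[321]+[21^4],& [33]\varphi&=[321]-[6]-[3111],\\
 [51][42]&=[51]+[42]+[411]+[33]+[321],& [411]\varphi&=[51]-[222]+[3111],
\end{aligned}$$
and $[51][222]=[321]+[2211]$. Every link in the next proof is read off from these
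formulas.

\begin{prop}   \label{prop:G31}
 Each coarse block of $\cH_4(\xi)$ contains at most one block of each defect
 $\delta\ge2$.
\end{prop}

\begin{proof}
The algebra depends only on $x^2$, so we may assume $e\in\{1,5,6,8,12\}$. The
mirror map changes the sign of the index.

\emph{Case $e=1$, $\nu=-1$.} In index $2$ we have
\begin{gather*}
 Y_1,\ob Y_1\lk3V_{51}\lk3A_{411},X_1,X_3;\qquad A_{42}\lk4A_{411},A_{33};\\
 X_1,X_2\to V_{42}\lk2\ob V_{411},\ob V_{33};\qquad \ob V_{411}\to X_4,X_5.
\end{gather*}
By $(\ddagger)$, $V_{51}$ is also joined to its mirror image. On the rest $t$ has
the seven values $0,\pm15,\pm18,\pm30$. By Lemma~\ref{lem:size}(a) the characters
with $t=\pm30$, which have defect $8$, lie in the block of $S$, and there is no
other block of defect~$8$. The four characters with $t=\pm15,\pm18$ are joined by
$A_{51}\lk3\ob V_6$ and $(\ddagger)$. So there is at most one further block. In
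index $0$ we have
$$\ob V_{51}\lk3Y_2\lk3V_{411},V_{33};\qquad Y_2\to\ob V_{42};\qquad
  V_{33}\lk3A_{321},$$
and the rest has two characters.

\emph{Case $e=6$, $\nu=-1/3$.} In index $2$ we have
\begin{gather*}
 A_6\lk4A_{51}\lk3\ob V_{51}\lk2V_{411}\to Y_3;\qquad
 V_6\to Y_1\to\ob V_{51}\to X_2;\\
 \ob Y_1\lk3V_{411};\qquad A_{411},X_3\to V_{411};\qquad A_{33},X_3\to V_{33}.
\end{gather*}
The rest consists of $X_1$, $X_1^*$ and characters with $t=0$. It contains no
block, by $(\dagger)$. In index $0$ we have $V_{51}\to Y_2\to\ob V_{411}$ and
$V_{51}\lk3A_{321}$, and the rest has four characters. In a coarse block of
non-integral index, $t$ has values in $\{10,-2,-5\}$ or in $\{-10,2,5\}$, and
$\pm10$ occurs at most once. So $(\dagger)$ cannot hold there.

In the remaining cases only integral indices matter, by Remark~\ref{rem:use}(b).

\emph{Case $e=5$, $\nu=-1/5$.} Only index $2$ has more than five characters. Here
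$A_{42}\to V_{42}$ and $\ob V_6\lk2V_{42}\lk2\ob V_{2211}=V_{42}^*$. On the rest
$t$ has the values $0,\pm30$, and $(\dagger)$ fails.

\emph{Cases $e=8$, $\nu=-1/2$ and $e=12$, $\nu=-2/3$.} No links are needed. The
values of $t$ are as follows, with exponents denoting multiplicities:
$$\begin{array}{c|lll}
 e& \text{index }0& \text{index }1& \text{index }2\\ \hline
 8& (\pm12)^2,0& 18,10,6,2^2,0,(-6)^5,-30& 0^{10}\\
 12& \pm30,\pm18,(\pm6)^5,0& \pm15,\pm9,(\pm3)^2,0& (\pm12)^2,\pm6,0^{10}
\end{array}$$
None of these lists contains two disjoint sublists satisfying $(\dagger)$.
\end{proof}

\subsection{The group $G_{32}$}   \label{subsec:G32}
Here $W=C_3\times\Sp_4(3)$. We regard the $34$ irreducible characters $X$ of
$\Sp_4(3)=2.U_4(2)$, for which see \cite{Atl}, as characters of $W$ trivial on
$C_3$. They are named by their degrees, and a bar denotes complex conjugation.
Table~\ref{tab:McKay} identifies them by their vectors $(m_0,m_1,m_2)$, with the
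faithful characters of $\Sp_4(3)$ on the right, and gives their products with the
character $4$. We have $V=4\cdot\det$.

\begin{table}[htb]
\caption{Multiplication by the character $4$ of $\Sp_4(3)$}   \label{tab:McKay}
{\footnotesize
$\begin{array}{ccl|ccl}
 X& (m_j)& \text{constituents of }4\cdot X& X& (m_j)& \text{constituents of }4\cdot X\\ \hline
 1& 1,0,0& 4& 4& 1,0,3& 6,10\\
 5& 2,0,3& 20b& \ob4& 1,3,0& 1,15a\\
 \ob5& 2,3,0& \ob{20c}& 20b& 2,9,9& \ob5,\ob{30b},\ob{45}\\
 6& 0,3,3& \ob4,20d& 20c& 11,6,3& 5,30b,45\\
 10& 1,6,3& 20c,20d& \ob{20c}& 11,3,6& \ob{10},30b,\ob{40}\\
 \ob{10}& 1,3,6& \ob4,\ob{36}& 20d& 8,9,3& 15a,20a,45\\
 15a& 9,3,3& 4,\ob{20d},36& \ob{20d}& 8,3,9& 6,\ob{10},64a\\
 15b& 3,6,6& \ob{60c}& 36& 9,9,18& 10,\ob{30b},40,64a\\
 20a& 8,6,6& \ob{20d},60b& \ob{36}& 9,18,9& 15a,24,\ob{45},60a\\
 24& 12,6,6& 36,60c& 60b& 18,21,21& 20a,30a,\ob{45},64a,81\\
 30a& 12,9,9& 60b,60c& 60c& 21,15,24& 15b,40,\ob{40},64a,81\\
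 30b& 9,6,15& 20b,\ob{36},64b& \ob{60c}& 21,24,15& 24,30a,45,60a,81\\
 \ob{30b}& 9,15,6& 20c,\ob{20c},80& 64b& 16,24,24& \ob{30b},40,\ob{45},60a,81\\
 40& 10,18,12& 20c,\ob{60c},80& 80& 32,24,24& 30b,\ob{40},45,60a,64a,81\\
 \ob{40}& 10,12,18& \ob{36},\ob{60c},64b& & & \\
 45& 18,9,18& 20b,36,60b,64b& & & \\
 \ob{45}& 18,18,9& \ob{20c},\ob{20d},60c,80& & & \\
 60a& 24,18,18& 36,60c,64b,80& & & \\
 64a& 16,24,24& 20d,\ob{36},60b,\ob{60c},80& & & \\
 81& 27,27,27& 60b,60c,\ob{60c},64b,80& & &
\end{array}$}
\end{table}

The irreducible characters of $W$ are the $X\det^j$. We write $X_t$ for the one
with the given value of $t$; the three characters $81_0$ are distinguished by
their coarse blocks. All $102$ are listed in Table~\ref{tab:G32}, from which the
coarse blocks can be read off for every $\nu$. The mirror map sends $X_t$ to
$\ob X_{-t}$ and index $i$ to index $2-i$.

\begin{table}[htb]
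\caption{The characters of $G_{32}$}   \label{tab:G32}
{\footnotesize
$\begin{array}{c|l}
 z& \text{characters }X_t\\ \hline
 0& 1_{20},\ \ob5_8,\ 15a_8,\ 24_5,\ \ob{45}_4,\ 20a_2,\ 30a_2,\ \ob{30b}_2,\ 60a_2,\ 45_0,\ 81_0,\\
  & 40_{-1},\ 64a_{-5/2},\ 5_{-4},\ 10_{-4},\ 15b_{-4},\ 30b_{-4},\ \ob{40}_{-4},\ 6_{-10},\ \ob{10}_{-10}\\[3pt]
 1& 4_{15},\ \ob{20d}_6,\ 36_5,\ \ob{20c}_3,\ 60c_3,\ 20b_0,\ 60b_0,\ 64b_0,\ 80_0,\\
  & 20c_{-3},\ \ob{60c}_{-3},\ \ob{36}_{-5},\ 20d_{-6},\ \ob4_{-15}\\[3pt]
 2& 6_{10},\ 10_{10},\ \ob5_4,\ \ob{10}_4,\ 15b_4,\ \ob{30b}_4,\ 40_4,\ 64a_{5/2},\ \ob{40}_1,\ \ob{45}_0,\ 81_0,\\
  & 20a_{-2},\ 30a_{-2},\ 30b_{-2},\ 60a_{-2},\ 45_{-4},\ 24_{-5},\ 5_{-8},\ 15a_{-8},\ 1_{-20}\\[3pt]
 3& 20c_8,\ \ob4_5,\ \ob{20c}_5,\ 20d_5,\ \ob{60c}_2,\ 80_2,\ \ob{36}_0,\\
  & \ob{20d}_{-1},\ 60b_{-1},\ 60c_{-1},\ 64b_{-5/2},\ 36_{-5},\ 20b_{-7},\ 4_{-10}\\[3pt]
 4& 5_{12},\ \ob{10}_6,\ 30b_6,\ 45_4,\ \ob{40}_3,\ 1_0,\ 6_0,\ 15a_0,\ 15b_0,\ 20a_0,\ 24_0,\ 30a_0,\ 60a_0,\ 64a_0,\ 81_0,\\
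  & 40_{-3},\ \ob{45}_{-4},\ 10_{-6},\ \ob{30b}_{-6},\ \ob5_{-12}\\[3pt]
 5& \ob4_{10},\ 20b_7,\ \ob{36}_5,\ 64b_{5/2},\ 20d_1,\ 60b_1,\ \ob{60c}_1,\ 36_0,\\
  & 60c_{-2},\ 80_{-2},\ 4_{-5},\ 20c_{-5},\ \ob{20d}_{-5},\ \ob{20c}_{-8}
\end{array}$}
\end{table}

View Table~\ref{tab:McKay} as a directed graph, with an edge from $X$ to each
constituent of $4\cdot X$. Let $\chi=X_t$ and $\psi=Y_{t'}$ lie in one coarse
block, and let $n=\nu(t'-t)$. With one exception, which we point out, all our
links come from the following two rules.
\begin{enumerate}
\item Suppose that $z(\psi)=z(\chi)+1$ and that there is an edge from $X$ to $Y$.
 Then $n\equiv1\pmod6$. As $V$ has values in $\QQ(\ze_3)$, we have $p_n=V$ on
 elements of order prime to $5$. A character of degree divisible by $5$ vanishes
 on all other elements. So $\chi$ and $\psi$ are linked if $n=1$ or
 $5\mid\chi(1)\psi(1)$. We write $\chi\to\psi$ in both cases.
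\item In the character ring, $p_n\equiv V^n$ modulo $2$ for $n=2,4$ and modulo
 $3$ for $n=3$. So $\chi\lk{n}\psi$ holds for $n\in\{2,3,4\}$ if the number of
 paths of length $n$ from $X$ to $Y$ is prime to~$n$.
\end{enumerate}

\begin{prop}   \label{prop:G32}
 Each coarse block of $\cH_3(\xi)$ contains at most one block of each defect
 $\delta\ge2$, with one possible exception for $e=4$. The exceptional coarse block
 contains at most two such blocks, and if there are two, then each contains a
 character with $t=-10$.
\end{prop}

\begin{proof}
\emph{Case $e=1$, $\nu=-2$.} Characters of degree other than $36,45,64,81$ are
determined by their vectors $(m_j)$. So by $(\ddagger)$, for such an $X$ all the
characters $X_t$ and $\ob X_t$ are joined. In index $4$ we also have
\begin{gather*}
 24_5\lk2 15b_4,\ob{30b}_4;\qquad
 \ob5_4\lk2\ob{40}_3\lk2 30a_2,\ob{30b}_2,60a_2;\qquad \ob{40}_1\lk2 15a_0;\\
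 5_{12}\lk4 6_{10};\qquad 10_{10}\lk4 15a_8;\qquad 64b_{5/2}\to60a_2.
\end{gather*}
On the rest $t$ has the values $0,\pm2,\pm20$. So $1_{\pm20}$, of defect $8$, lie
in the block of $S$. There remain $20a_{\pm2}$ and characters with $t=0$. These
leave room for just one further block, of defect~$2$. In index $1$ the links
$$\ob4_{10}\lk4 20c_8\lk2 20b_7;\qquad 20b_0\lk2 60c_{-1};\qquad
  64a_{5/2}\to20d_5,\ob{60c}_2,80_2,60b_{-1}$$
leave only $64b_0$.

\emph{Case $e=2$, $\nu=1$.} In index $4$ we have
\begin{gather*}
 15a_8\to4_{15}\to10_{10}\to20d_5\to20a_0\to60b_1\to30a_2\to60c_3;\\
 \ob{20c}_5\to30b_6\to20b_7\to\ob5_8\to\ob{20c}_3\to\ob{10}_4\to\ob4_5\to15a_0;
 \qquad 20d_5\to15a_0.
\end{gather*}
Every other character of this index with $0<t<20$ is linked to one of these by
rule~(1). As before, $1_{\pm20}$ lie in the block of $S$, and only characters with
$t=0$ remain.

In index $1$ we have
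$$80_0\to\ob{40}_1\to\ob{60c}_2\lk3 24_5\lk3 20c_8;\qquad
  80_0\lk2 80_2\to\ob{40}_3;\qquad 80_2\lk4\ob{20d}_6,$$
the last link coming from $21$ paths. We also have $24_5\lk5\ob4_{10}$, which is
the one link not covered by the two rules. Let $w\in W$ have order $5$. Then
$p_5-\ob V$ is supported on the six classes of the elements $cw$ with $c\in Z(W)$.
Their centralisers have order $30$, and the value at $cw$ is $5c^{-1}$. The
characters $24$ and $\ob4$ both take the value $-1$ at $w$, and $24\cdot\ob4$ does
not contain $\ob4$. So the scalar product is~$1$. Again only characters with $t=0$
remain.

In index $2$ there are six characters, of degrees $36,36,45,45,45,81$. If they
formed two blocks, both would have three characters and defect~$2$. This
contradicts the divisibility statement in Lemma~\ref{lem:size}(a).

\emph{Case $e=6$, $\nu=-1$.} Here we use Lemma~\ref{lem:size}(b) with
$r=\delta+1$. In particular, on a block $t$ takes at least four values, or three
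values each at least twice. In index $4$ we have
$$\ob{10}_6,30b_6\to\ob{36}_5\to\ob{45}_4\to\ob{20c}_3,60c_3;\qquad
  60c_3\lk3 24_0.$$
On the rest $t$ has the values $0,\pm12,\pm15$, the non-zero ones once each. The
characters with $t=\pm15$ have defect $4$, so their blocks need six values and
must contain $S$. What remains contains no block. In index $2$ we have
\begin{gather*}
 \ob{10}_{-10}\to\ob{36}_{-5}\to\ob{45}_0\to\ob{20c}_5,\ob{20d}_{-1},60c_{-1};
 \qquad 81_0\to60b_{-1},60c_{-1};\\
 15a_8\lk3\ob{20c}_5\lk3 30a_2;\qquad 20d_5\lk3 20a_2,30a_2,\ob{30b}_2,60a_2;
 \qquad 20d_5\to45_4;\\
 \ob5_8\lk3\ob4_5\lk3\ob{30b}_2;\qquad 20b_{-7}\lk3 6_{-10},\ob{10}_{-10}.
\end{gather*}
On the rest $t$ has only the values $20$ and $-4$. In index $1$ there are four
characters with $t\ne0$, with distinct values, and a block needs three of them. In
index $5$ there are seven characters, and a block needs four.

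In all remaining cases $(\dagger)$ applies.

\emph{Case $e=4$, $\nu=-1/2$.} In index $4$ we have
\begin{gather*}
 5_{12}\lk2\ob5_8\lk2\ob{10}_4\lk2 24_0;\qquad
 \ob4_{10}\to15a_8\to\ob{20d}_6\to\ob{10}_4;\\
 15b_4,40_4\to\ob{60c}_2\to24_0;\qquad \ob{30b}_4,40_4\to80_2.
\end{gather*}
On the rest $t$ has the values $0,\pm4,\pm20$, the non-zero ones once each. The
characters $1_{\pm20}$ have defect $4$, so they lie in the block of $S$ by
Lemma~\ref{lem:size}(b). What remains contains no block. In index $5/2$ we have
$$20b_7\lk2\ob{20c}_3\to\ob{40}_1;\qquad 24_5\to60c_3\to\ob{40}_1.$$
The values on the rest are $15,(-1)^3,-3,(-5)^3$, which exclude a block.

Index $1$ is the exceptional coarse block. One linked set is given by
$$10_{10}\to20c_8\to30b_6;\qquad 20c_8\lk3 20a_2;\qquad 20a_2,30a_2\to60b_0,$$
and a second one by
$$6_{10}\lk4 60a_2;\qquad \ob{10}_6\lk2 60a_2;\qquad \ob{30b}_2,60a_2\to80_0.$$
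Both include their mirror images, so they contain $\ob{10}_{-10}$ and $6_{-10}$
respectively. Only $20b_0$ and $64b_0$ lie outside them.

From now on only integral indices matter, by Remark~\ref{rem:use}(b).

\emph{Case $e=5$, $\nu=2/5$.} In index $4$ we have
$$81_0\to64b_{5/2}\lk3 6_{10};\qquad 81_0\lk2 24_5\lk2 10_{10},$$
and in index $1$ we have
$$60b_0\to64a_{5/2}\to20d_5;\qquad 60b_0\lk2\ob{20c}_5\lk2\ob4_{10};\qquad
  \ob{20c}_5\lk4 4_{15}.$$
In both cases the rest has just two characters with $t\ne0$, so it contains no
block.

\emph{Case $e=10$, $\nu=-1/5$.} In index $4$ we have
$$1_{20}\to4_{15}\to6_{10},10_{10}\to20d_5\to15a_0.$$
On the rest $t$ has the three values $0,\pm5$. The value $5$ is taken by $\ob4_5$
and $\ob{20c}_5$, whose vectors $(1,3,0)$ and $(11,3,6)$ are independent. So the
rest contains no block, by the last statement of Lemma~\ref{lem:size}(b). In index
$1$ the values are $\pm10,\pm5,0^4$, which allow only one block.

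\emph{Case $e=8$, $\nu=1/4$.} In index $1$ we have
$$20b_0\to\ob5_4,\ob{30b}_4;\qquad \ob{30b}_4,40_4\to20c_8\to5_{12};\qquad
  \ob5_4\lk4 1_{20}.$$
On the rest $t$ has the values $0,\pm4$. The value $4$ is taken by $\ob{10}_4$ and
$15b_4$, with the independent vectors $(3,6,1)$ and $(6,6,3)$. So the rest
contains no block. In index $4$ the values are $(\pm8)^2,0^{10}$, which allow at
most one block.

\emph{Case $e=12$, $\nu=1/2$.} In index $2$ we have
$\ob{45}_0,81_0\to80_2\to45_4$ and $\ob{60c}_2\to45_4$. The values on the rest are
$20,8^2,(-4)^5,-10$, which exclude a block. In the indices $1$, $4$ and $5$ the
values are
$$(\pm6)^2,0^4;\qquad \pm12,\pm6,\pm4,0^{10};\qquad 8,2^4,0,(-10)^2$$
respectively. None of these lists has room for two blocks.
\end{proof}

Theorem~\ref{thm:blocks} follows from Lemma~\ref{lem:defect} and
Propositions~\ref{prop:G31} and~\ref{prop:G32}, since $\cH_6(x)=\cH_3(-x)$.

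\subsection{Proof of the conjecture}   \label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\in\{3,4,6\}$ and $e\ne d$. By Theorem~\ref{thm:CM} it suffices to show that
every approximate block $C$ of $\cH_d(\ze_e)$ is a block. By part~(b) of that
theorem, $C$ is mapped into a single $e$-Harish-Chandra series, above $(\bM,\mu)$
say. Apply $(*)$ to this series and to the principal $d$-series. It shows that all
characters in $C$ have the same defect $\delta$, namely the multiplicity of
$\Phi_e$ in the order of $Z(\bM)^\circ$. This is also the rank of $W(\bM,\mu)$.

If $\delta=0$, then $\bM=\bG$ and $|C|=1$.

Let $\delta=1$. Every block in $C$ has at least two characters, by
Lemma~\ref{lem:size}(a). If $e\le2$, then $W(\bM,\mu)$ has order $2$ and we are
done. If $e\ge3$, then every block in $C$ has at least three characters, by
Lemma~\ref{lem:size}(b) with $(l,\delta')=(1,0)$. On the other hand $W(\bM,\mu)$
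is cyclic, and $C$ is in bijection with a block of $\cH_{\bM,\mu}(\ze_d)$. Such a
block is a set of parameters $u_i$ that agree at $\ze_d$. The corresponding Schur
elements $\prod_{j\ne i}(1-u_i/u_j)$ vanish to order $|C|-1$ at $\ze_d$. By $(*)$
this order is at most $4$, the multiplicity of $\Phi_d$ in the order polynomial of
$E_8$. So $|C|\le5$, and $C$ is a single block.

Finally let $\delta\ge2$. As $C$ lies in a coarse block, it is a block by
Propositions~\ref{prop:G31} and~\ref{prop:G32}, unless $d\in\{3,6\}$, $e=4$ and
$C$ contains two characters with $t=-10$. By \eqref{eq:aA} these would correspond
to unipotent characters with $a+A=60$, that is, to two of
$$\phi_{112,3},\qquad D_4{:}\phi_{1,0},\qquad \phi_{84,4},\qquad \phi_{28,8}.$$
By \cite[13.9]{Ca} and \cite[Tab.~2]{BMM}, the first two lie in the principal
$4$-series, and only one of them lies in the principal $d$-series. The last two
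lie in two different non-principal $4$-series. So the image of $C$ contains at
most one of the four, and $C$ is a block.
\end{proof}

\begin{rem}
The last paragraph also shows that the exception in Theorem~\ref{thm:blocks} does
occur. For $e=4$ the two linked sets of index $1$ lie in different
$4$-Harish-Chandra series, and hence in different blocks.
\end{rem}

\end{document}
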